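\documentclass{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremA}{Theorem}
\newtheorem{corollaryA}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Weight}{\operatorname{Weight}}
\newcommand{\cyc}{\chi_{\operatorname{cyc}}}

\title[The complexity of Serre weights]{The complexity of the weight part of Serre's conjecture}
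\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rhobar\colon G_{\Q_p}\to\GL_n(\F_p)$ be continuous. We prove that it is NP-hard to decide whether $\rhobar$ has a crystalline lift of a given Serre weight. Unless $\mathrm{P}=\mathrm{NP}$, the crystalline form of the weight part of Serre's conjecture for $\GL_n$ therefore has no polynomial time recipe. For each fixed odd $p$ the lifting problem is NP-hard already for Hodge--Tate weights in $[0,p]$. For semisimple $\rhobar$, by contrast, we test membership in the explicit set of weights of Bhatt--Gee--Kisin in polynomial time. The same test decides whether a crystalline lift exists when the weights differ by at most $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite unramified extension of $\Q_p$ and $\rhobar\colon G_K\to\GL_n(\overline{\F}_p)$ a continuous representation. This paper concerns the problem of reading off from $\rhobar$ the Hodge--Tate weights of its crystalline lifts, which for $K=\Q_p$ is Question~1.1 of \cite{BGK}. For the weights occurring in Serre's conjecture there is an explicit answer when $n=2$, and a conjectural one when $\rhobar$ is semisimple. We show that in general no answer can be evaluated in polynomial time, unless $\mathrm{P}=\mathrm{NP}$, and that the conjectural answer for semisimple $\rhobar$ can.

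Write $\Z^n_+$ for the set of non-decreasing $\lambda\in\Z^n$, and give the cyclotomic character Hodge--Tate weight $-1$. Call $\lambda$ \emph{restricted} if $1\le\lambda_{j+1}-\lambda_j\le p$ for all $j$. These are the Hodge--Tate weights attached to Serre weights, that is, to irreducible mod~$p$ representations of $\GL_n(\F_p)$. Call a crystalline representation of $G_{\Q_p}$ \emph{ordinary} if it is upper triangular and the weights of its diagonal characters are non-decreasing.

A complexity statement requires a way of writing $\rhobar$ down. We only need those $\rhobar$ which come from a Fontaine--Laffaille module with weights in $[0,p-2]$. Such a module is given by $n$ integers and an invertible $n\times n$ matrix over a finite field, and this is our input.

\begin{theoremA}\label{hard}
Consider the problem of deciding whether a Fontaine--Laffaille representation $\rhobar$ of $G_{\Q_p}$ has a crystalline lift with Hodge--Tate weights $\lambda\in\Z^n_+$. It is NP-hard on each of the following classes of inputs.
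\begin{enumerate}
\item $2n<p<4n$, the representation $\rhobar$ is valued in $\GL_n(\F_p)$, and $\lambda$ is restricted.
\item $p$ is a fixed odd prime, and the entries of $\lambda$ lie in $\{0,1,p-1,p\}$.
\end{enumerate}
In both cases it is even NP-hard to distinguish inputs with an ordinary crystalline lift of weight $\lambda$ from inputs with no crystalline lift of weight $\lambda$.
\end{theoremA}

Let $W^{\operatorname{cris}}(\rhobar)$ be the set of Serre weights in which $\rhobar$ has a crystalline lift, and $W^{\operatorname{ord}}(\rhobar)$ the subset in which it has an ordinary one. There are several proposals for the set of weights in Serre's conjecture, see \cite{GHS}. The last sentence of the theorem makes our conclusion insensitive to the choice.

\begin{corollaryA}
Let $W$ be any rule with $W^{\operatorname{ord}}(\rhobar)\subset W(\rhobar)\subset W^{\operatorname{cris}}(\rhobar)$ for all $p$, $n$ and $\rhobar\colon G_{\Q_p}\to\GL_n(\F_p)$. Then deciding whether a Serre weight lies in $W(\rhobar)$ is NP-hard.
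\end{corollaryA}

For $n=2$ the explicit recipe is Serre's \cite{Ser87} over $\Q_p$. Over unramified $K$ the weights of \cite{BDJ} were made explicit by Demb\'el\'e--Diamond--Roberts \cite{DDR} and Calegari--Emerton--Gee--Mavrides \cite{CEGM}. For general $n$ the explicit conjectures of Herzig \cite{Her}, Gee--Herzig--Savitt \cite{GHS} and Bhatt--Gee--Kisin \cite{BGK} assume that $\rhobar$ is semisimple. Theorem~\ref{hard} is an obstruction to removing this assumption. We know of no earlier lower bound for the complexity of these problems.

The semisimple recipes are phrased in terms of inertial weights, which we recall in Section~\ref{inert}. Bartlett \cite{Bar} showed that if the Hodge--Tate weights $\lambda$ of a crystalline representation differ by at most $p$ at each embedding then they form an inertial weight of its reduction. For arbitrary $\lambda$, Bhatt--Gee--Kisin \cite[Theorem 1.2]{BGK} showed that the reduction has an inertial weight $\mu$ with $\mu\uparrow\lambda$. They define $W^{\operatorname{explicit}}(\rhobar)$ by this condition and conjecture that it equals $W^{\operatorname{cris}}(\rhobar)$ for semisimple $\rhobar$ \cite[Conjecture 1.6]{BGK}. Taken literally the condition is a search over exponentially many weights and permutations. Our second result replaces the search by a recursion.

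\begin{theoremA}\label{easy}
Let $\rhobar$ be a semisimple representation of $G_K$, given by the exponents of its inertial characters. Let $\lambda$ be a weight whose entries at each embedding differ by at most $H$.
\begin{enumerate}
\item Whether $\rhobar$ has an inertial weight $\mu\uparrow\lambda$ can be decided in time polynomial in $H/p$ and the size of the input. In particular membership in $W^{\operatorname{explicit}}(\rhobar)$ can be decided in polynomial time.
\item The answer does not change when $\rhobar$ is restricted, and $\lambda$ pulled back, to a finite unramified extension of $K$.
\item If $H\le p$ then the answer is yes if and only if $\rhobar$ has a crystalline lift of weight $\lambda$.
\end{enumerate}
\end{theoremA}

When $H\le p$ one step of the recursion multiplies a sorted vector by $p$, subtracts the sorted weights, and sorts again. A lift exists exactly when the resulting orbit is bounded (Corollary~\ref{small}). When $H>p$ Theorem~\ref{easy} is a statement about the explicit condition only. Note also that $p$ grows with $n$ in Theorem~\ref{hard}(1), and that we do not claim that the problem in Theorem~\ref{hard} lies in NP.

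Here is an outline of the proofs. In Section~\ref{inert} we express inertial weights through periodic base $p$ expansions. In Section~\ref{alcoves} we show that, at each step of such an expansion, one choice of digits is best for the Bruhat order, and that the outcome depends monotonically on the previous step. In Section~\ref{semisimple} we deduce that the greedy choice succeeds whenever any choice does, which gives Theorem~\ref{easy}. Section~\ref{bk} recalls the constraints on the reduction of a crystalline Breuil--Kisin module. In Section~\ref{graphs} we attach to a graph an extension of a sum of characters, one for each edge, by a sum of characters, one for each vertex. For suitable $\lambda$ the Breuil--Kisin module of any lift is described by two filtrations on a vector space, and a sum of squares comparison forces both to respect the graph (Proposition~\ref{graphlift}). A lift thus schedules each edge no earlier than its endpoints. In the final section we choose $\lambda$ so that such a schedule is a clique.

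\subsection{Notation}
Let $K_d$ be the unramified extension of $\Q_p$ of degree $d$, and $K=K_f$. These fields have a common inertia group $I$. Let $\cyc$ be the cyclotomic character and $\omega$ its reduction. Let $\mathcal{O}$ be the ring of integers in a sufficiently large finite extension of $\Q_p$, with residue field $\F$.

For $z\in\R^n$ let $z^+$ and $z^-$ be its non-decreasing and non-increasing rearrangements. We say $z$ is \emph{sorted} if $z=z^+$, and we identify sorted vectors with multisets. Write $|z|$ for the sum of the entries of $z$, and $\spr(z)$ for the largest entry minus the smallest.

\section{Inertial weights}\label{inert}

\subsection{Tame characters}
Fix an isomorphism $\iota$ from the residue field of $\overline{K}$ to $\overline{\F}_p$ and put $\theta_i=\iota\circ\operatorname{Frob}^{-i-1}$. The embeddings of the residue field of $K_d$, and so those of $K_d$, are thereby indexed by $i\in\Z/d$. A \emph{weight} for $K$ is a tuple $\lambda=(\lambda_i)_{i\in\Z/f}$ of elements of $\Z^n_+$.

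Let $\omega_{d,i}$ be the fundamental character of level $d$ attached to $\theta_i$. By \cite[\S1.7]{Ser72} there is an isomorphism $x\mapsto[x]$ from $\Z_{(p)}/\Z$ to the group of continuous characters $I\to\overline{\F}_p^\times$ with
$$
\omega_{d,i}=\Big[\frac{p^{d-1-i}}{p^d-1}\Big],\qquad 0\le i<d.
$$
So for a sequence of integers $(r_i)$ of period $d$ we have
\begin{equation}\label{digits}
\prod_{i\in\Z/d}\omega_{d,i}^{\,r_i}=\Big[\sum_{m\ge0}r_mp^{-m-1}\Big].
\end{equation}
A character $G_{K_d}\to\overline{\F}_p^\times$ which restricts to $\prod_i\omega_{d,i}^{-r_i}$ on $I$ has a crystalline lift with Hodge--Tate weights $(r_i)$.

Write $\rhobar^{\operatorname{ss}}|_I=\bigoplus_{j=1}^n[-x_j]$, and for $i\ge0$ let $X_i$ be the multiset of the $p^ix_j\in\Q/\Z$. Conjugation by Frobenius shows that $X_{i+f}=X_i$. The input in Theorem~\ref{easy} consists of $p$, $\lambda$ and the fractions $x_j$, written in binary.

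\subsection{Expansions}

\begin{definition}\label{definert}
A weight $\mu$ is an \emph{inertial weight} of $\rhobar$ if there are characters $\zeta$ of groups $G_{K_{d_\zeta}}$ with $f\mid d_\zeta$, and integers $r_{\zeta,j}$, such that
$$
\rhobar^{\operatorname{ss}}|_I\cong\bigoplus_\zeta\big(\operatorname{Ind}_{K_{d_\zeta}}^K\zeta\big)\big|_I,\qquad \zeta|_I=\prod_{j\in\Z/d_\zeta}\omega_{d_\zeta,j}^{-r_{\zeta,j}},
$$
and $\mu_i$ is the multiset of the $r_{\zeta,j}$ with $j\equiv i$ modulo $f$.
\end{definition}

In the notation of \cite{BGK} this says that $\rhobar^{\operatorname{ss}}|_I\cong\tau(\mu,w)$ for some $w$. The set $\operatorname{Inert}(\rhobar)$ of \cite{Bar} consists of those $\mu$ for which the inductions can be taken to be the irreducible summands of $\rhobar^{\operatorname{ss}}$. It too depends only on $\rhobar^{\operatorname{ss}}|_I$.

\begin{lemma}\label{expansion}
A weight $\mu$ is an inertial weight of $\rhobar$ if and only if for $i\in\Z/f$ there are sorted $y_i\in\Q^n$ lifting $X_i$, and $r_i\in\Z^n$ with $r_i^+=\mu_i$, such that
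$$
y_{i+1}=(py_i-r_i)^+.
$$
\end{lemma}
\begin{proof}
Given $\zeta$ as in the definition put $z_{\zeta,j}=\sum_{m\ge0}r_{\zeta,j+m}p^{-m-1}$. This is the unique periodic solution of $z_{\zeta,j+1}=pz_{\zeta,j}-r_{\zeta,j}$. By \eqref{digits} the induction of $\zeta$ restricts on $I$ to the sum of the $[-z_{\zeta,j}]$ over those $j\in\Z/d_\zeta$ divisible by $f$. So we may take $y_i$ to be the multiset of the $z_{\zeta,j}$ with $j\equiv i$ modulo $f$.

Conversely, given the $y_i$ and $r_i$, match each entry of $py_i-r_i$ with an equal entry of $y_{i+1}$. This arranges the $nf$ entries of the $y_i$ into cycles whose lengths are multiples of $f$. Each cycle is a periodic solution of a recurrence of the above form, and so provides one of the $\zeta$.
\end{proof}

\section{Alcoves}\label{alcoves}

\subsection{The Bruhat order}
A \emph{wall} is a hyperplane $x_k-x_j=pm$ in $\R^n$ with $j\ne k$ and $m\in\Z$. The reflections in the walls generate an affine Weyl group. The closure of the alcove
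$$
\mathcal{C}=\{x_1<x_2<\dots<x_n<x_1+p\}
$$
is a fundamental domain, and the \emph{simple} reflections are those in the walls bounding $\mathcal{C}$.

\begin{definition}
Let $\le$ be the reflexive and transitive relation on $\R^n$ generated by $tz\le z$, where $t$ is the reflection in a wall which strictly separates $z$ from $\mathcal{C}$. Let $\len(z)$ be the number of such walls.
\end{definition}

On each orbit this is the Bruhat order on a parabolic quotient, and $\len$ is the length of the shortest coset representative (see \cite[Chapter 2]{BB}). In particular $z<z'$ implies $\len(z)<\len(z')$, and the point of $\overline{\mathcal{C}}$ is the least element of its orbit.

\begin{remark}\label{step}
Since $0\in\overline{\mathcal{C}}$, a generating step replaces two entries $b<a$ by $a-pm$ and $b+pm$, where $0\le pm<a-b$. So if $z\le z'$ then $|z|=|z'|$, the entries of $z$ lie between the extreme entries of $z'$, the multisets $z$ and $z'$ agree modulo $p$, and $\sum z_j^2\le\sum (z'_j)^2$.
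\end{remark}

For a simple reflection $s$ write $\underline{s}(z)$ and $\overline{s}(z)$ for the smaller and the larger of $z$ and $sz$. The next two lemmas are known, and we include proofs in the form we need.

\begin{lemma}\label{lifting}
The maps $\underline{s}$, $\overline{s}$, $z\mapsto z^+$ and $z\mapsto z^-$ preserve $\le$. Moreover $z^+\le z\le z^-$.
\end{lemma}
\begin{proof}
Let $z=tz'\le z'$ be a generating step. If $t=s$ then $\{z,sz\}=\{z',sz'\}$. Otherwise the wall of $sts$ separates $sz'$ from $s\mathcal{C}$, and it does not separate $s\mathcal{C}$ from $\mathcal{C}$, so $sz\le sz'$. In both cases $\underline{s}(z)\le\underline{s}(z')$ and $\overline{s}(z)\le\overline{s}(z')$. Finally $z\mapsto z^+$ is a fixed composite of maps $\underline{s}$ with $s$ an adjacent transposition, and $z\mapsto z^-$ is a fixed composite of maps $\overline{s}$.
\end{proof}

Recall that $\uparrow$ is the order on $\Z^n$ generated by $t\nu\uparrow\nu$, where $t$ is the reflection in a wall $x_k-x_j=pm$ with $j<k$ and $\nu_k-\nu_j\ge pm$. For weights, $\mu\uparrow\lambda$ means that $\mu_i\uparrow\lambda_i$ for all $i$. For the following comparison see also \cite[Appendix A]{GHS} and \cite[\S2]{BGK}.

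\begin{lemma}\label{uparrow}
For $\mu,\lambda\in\Z^n_+$ we have $\mu\uparrow\lambda$ if and only if $\mu\le\lambda$.
\end{lemma}
\begin{proof}
Suppose $\mu\uparrow\lambda$. Add $\delta=pN(0,1,\dots,n-1)$ to every term of a chain from $\mu$ to $\lambda$, with $N$ so large that all terms become sorted. A non-trivial $\uparrow$-step between sorted vectors has $m\ge1$, and so is a step for $\le$. Thus $\mu+\delta\le\lambda+\delta$. The map $R(z)=(z_n-p,z_1,\dots,z_{n-1})$ preserves $\mathcal{C}$ and the set of walls, and hence $\le$. If $z$ is sorted and $\widetilde{z}$ is obtained by adding $p$ to its last $j$ entries, then $(R^j\widetilde{z})^+=z$. By Lemma~\ref{lifting} we can therefore remove $\delta$ one such vector at a time, and we obtain $\mu\le\lambda$.

For the converse we may assume that $\mu$ arises from $\lambda$ by replacing $b<a$ with $\{b',a'\}=\{a-pm,b+pm\}$, where $b\le b'\le a'\le a$. In $\lambda$, move $b$ to the right past the entries less than $b'$, and $a$ to the left past the entries greater than $a'$. Each of these adjacent transpositions goes down for $\uparrow$. Changing $(b,a)$ to $(b',a')$ now gives $\mu$. This last change is either one downward reflection, or the subtraction of $pm$ times a positive root. Subtracting $p$ times a positive root is the composite of downward reflections in two consecutive parallel walls, so $\mu\uparrow\lambda$.
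\end{proof}

\subsection{Folding}
For sorted $y,y'\in\R^n$ write $y\preceq y'$ if $py\le py'$. The next lemma passes from the order $\le$ to the order $\preceq$, whose walls are $p$ times closer together. It is what allows us to iterate.

\begin{lemma}\label{rescale}
Let $\nu\in\overline{\mathcal{C}}\cap\Z^n$. If $z\le z'$ then $(z-\nu)^+\preceq(z'-\nu)^+$.
\end{lemma}
\begin{proof}
We may assume that $z$ is the reflection of $z'$ in a wall $x_k-x_j=pm$ with $\nu_k-\nu_j\le pm<z'_k-z'_j$. Put $y=z-\nu$, $y'=z'-\nu$ and $m'=pm-\nu_k+\nu_j\in\Z_{\ge0}$. Then $y$ is the reflection of $y'$ in $x_k-x_j=m'$, and $y'_k-y'_j>m'$. If $m'=0$ then $y^+=(y')^+$. If $m'>0$ then the wall $x_k-x_j=pm'$ separates $py'$ from $\mathcal{C}$. So $py\le py'$, and Lemma~\ref{lifting} applies.
\end{proof}

\begin{construction}\label{Phi}
Let $\lambda\in\Z^n_+$. Starting from $\lambda^-$, apply simple reflections $s_1,\dots,s_N$ in turn, each strictly lowering the current point, until a point $\nu\in\overline{\mathcal{C}}$ is reached. Here $N\le\len(\lambda^-)\le\binom n2(\spr(\lambda)/p+1)$. For sorted $y\in\R^n$ define
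$$
\Phi_\lambda(y)=\big(\underline{s_N}\circ\dots\circ\underline{s_1}(py)-\nu\big)^+.
$$
If $\spr(\lambda)\le p$ then $\nu=\lambda$ and each $s_j$ is a transposition, so that $\Phi_\lambda(y)=(py-\lambda)^+$.
\end{construction}

Put $\mathcal{B}(\lambda)=\{r\in\Z^n\mid r^+\uparrow\lambda\}$. The proof of the following proposition combines Lemma~\ref{rescale} with the fact that a translate of a lower Bruhat interval has a least element, for which compare \cite{He}.

\begin{proposition}\label{greedy}
Let $y,y'\in\R^n$ be sorted.
\begin{enumerate}
\item $\Phi_\lambda(y)=(py-r)^+$ for some $r\in\mathcal{B}(\lambda)$.
\item $\Phi_\lambda(y)\preceq(py-r)^+$ for every $r\in\mathcal{B}(\lambda)$.
\item If $y\preceq y'$ then $\Phi_\lambda(y)\preceq\Phi_\lambda(y')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $J(z)=\{r\mid r\le z\}$. Lemmas~\ref{lifting} and~\ref{uparrow} give $\mathcal{B}(\lambda)=J(\lambda^-)$. If $s$ is simple and $sz<z$ then $J(z)=J(sz)\cup sJ(sz)$, because $\underline{s}$ and $\overline{s}$ preserve the order. As $J(\nu)=\{\nu\}$, it follows that $\mathcal{B}(\lambda)$ consists of the points $w\nu$ with $w=s_1^{\epsilon_1}\cdots s_N^{\epsilon_N}$ and $\epsilon_j\in\{0,1\}$. The linear part of $w$ is a permutation, so
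$$
(py-w\nu)^+=\big(w^{-1}(py)-\nu\big)^+.
$$
The point $z=\underline{s_N}\circ\dots\circ\underline{s_1}(py)$ equals $w^{-1}(py)$ for one such $w$, which proves (1). Induction on $N$ using Lemma~\ref{lifting} shows that $z\le w^{-1}(py)$ for all such $w$, and that $z$ is monotone in $py$. Now (2) and (3) follow from Lemma~\ref{rescale}.
\end{proof}

\section{Semisimple representations}\label{semisimple}

\subsection{The recursion}
Fix $\rhobar$ and a weight $\lambda$ with $\spr(\lambda_i)\le H$ for all $i$.

\begin{construction}\label{orbit}
Put $\sigma_i=\sum_{m\ge0}|\lambda_{i+m}|p^{-m-1}$. This is the unique periodic solution of $\sigma_{i+1}=p\sigma_i-|\lambda_i|$. We say the \emph{determinant condition} holds if the sum of $X_0$ is $\sigma_0$ modulo $\Z$. By \eqref{digits} this means that $\det\rhobar|_I=\prod_i\omega_{f,i}^{-|\lambda_i|}$.

Assume it holds. As $y$ runs over the vectors which lift the multiset $X_0$ and have $|y|=\sigma_0$, the points $py$ run over one orbit of the affine Weyl group. So exactly one such vector $y_0$ is sorted with $\spr(y_0)\le1$, and it is the least of the sorted ones for $\preceq$. Define
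$$
y_{i+1}=\Phi_{\lambda_i}(y_i),\qquad i\ge0.
$$
By Proposition~\ref{greedy}(1), each $y_i$ lifts $X_i$ and has $|y_i|=\sigma_i$.
\end{construction}

\begin{proposition}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $\rhobar$ has an inertial weight $\mu\uparrow\lambda$.
\item The determinant condition holds and the sequence $(y_i)$ is bounded.
\item The determinant condition holds and $y_{(m+1)f}=y_{mf}$ for some $m\le\binom n2H/(p-1)$.
\end{enumerate}
When they hold, $\spr(y_i)\le H/(p-1)$ for all $i$.
\end{proposition}
\begin{proof}
Assume the determinant condition. Minimality gives $y_0\preceq y_f$, and so by Proposition~\ref{greedy}(3)
$$
y_0\preceq y_f\preceq y_{2f}\preceq\cdots.
$$
Each strict inequality increases $\len(py_{mf})$, and $\len(py)\le\binom n2\spr(y)$ for sorted $y$. So if $\spr(y_i)\le L$ for all $i$ then $y_{(m+1)f}=y_{mf}$ for some $m\le\binom n2L$. From that point on the sequence has period $f$, and (1) follows from Proposition~\ref{greedy}(1) and Lemma~\ref{expansion}. Thus (2) implies (1). Clearly (3) implies (2).

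Now assume (1). Lemma~\ref{expansion} gives a periodic sequence of sorted lifts $y'_i$ of $X_i$ with $y'_{i+1}=(py'_i-r_i)^+$ and $r_i\in\mathcal{B}(\lambda_i)$. Since $|r_i|=|\lambda_i|$ we have $|y'_i|=\sigma_i$. So the determinant condition holds and $y_0\preceq y'_0$. If $y_i\preceq y'_i$ then Proposition~\ref{greedy} gives
$$
y_{i+1}=\Phi_{\lambda_i}(y_i)\preceq\Phi_{\lambda_i}(y'_i)\preceq y'_{i+1}.
$$
Hence $\spr(y_i)\le\spr(y'_i)$ for all $i$. Finally $p\spr(y'_i)\le\spr(y'_{i+1})+H$, and periodicity gives $\spr(y'_i)\le H/(p-1)$. This proves the last assertion, and (3) follows from the first paragraph.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{easy}]
For (1), test the determinant condition and compute the $y_i$. Answer yes if $y_{(m+1)f}=y_{mf}$, and no as soon as some $\spr(y_i)$ exceeds $H/(p-1)$. By the proof of Proposition~\ref{criterion} one of these happens after $O(fn^2(1+H/p))$ steps, and the answer is correct. Each step consists of $O(n^2(1+H/p))$ reflections and one sort. The entries of the $y_i$ have denominators dividing those in $X_0$, and their absolute values are controlled by $\sigma_i$ and $\spr(y_i)$. So the numbers involved have polynomial size. For restricted weights $H\le(n-1)p$.

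For (2), note that the sequences $(X_i)_{i\ge0}$ and $(\lambda_i)_{i\ge0}$ are unchanged on passing to an unramified extension. Hence so is condition (2) of Proposition~\ref{criterion}.

For (3), if $H\le p$ then each $\lambda_i\in\overline{\mathcal{C}}$, so $\mu\uparrow\lambda$ forces $\mu=\lambda$. We use the main theorem of \cite{Bar}: a crystalline $\rho$ of such a weight $\lambda$ has $\lambda\in\operatorname{Inert}(\rho\otimes\overline{\F}_p)$. It shows that $\lambda$ is an inertial weight of $\rhobar$ if a lift exists. Conversely let $\lambda$ be an inertial weight. Lifting and inducing the characters in Definition~\ref{definert} gives a crystalline $\rho'$ of weight $\lambda$ whose reduction agrees with $\rhobar$ on $I$. Applying the same theorem to $\rho'$ gives $\lambda\in\operatorname{Inert}(\rhobar)$. So we may choose the characters $\zeta$ with $\rhobar\cong\bigoplus\operatorname{Ind}\zeta$, and then $\rho'$ lifts $\rhobar$.
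\end{proof}

\begin{corollary}\label{small}
Let $\rhobar$ be semisimple and $H\le p$, and assume the determinant condition. Then $\rhobar$ has a crystalline lift of weight $\lambda$ if and only if the sequence
$$
y_{i+1}=(py_i-\lambda_i)^+
$$
is bounded. For any $N\ge1$, it has such a lift if and only if $\rhobar^{\oplus N}$ has a crystalline lift whose weight is $N$ copies of $\lambda$.
\end{corollary}
\begin{proof}
The first statement combines Theorem~\ref{easy}(3), Proposition~\ref{criterion} and the last sentence of Construction~\ref{Phi}. For the second, the sequence for $\rhobar^{\oplus N}$ is obtained by repeating each entry of each $y_i$ exactly $N$ times.
\end{proof}

For example let $p>2$, $K=\Q_p$, $\rhobar=1\oplus\omega^{-1}$ and $\lambda=(0,p)$. Then $y_0=(\frac1{p-1},1)$ and $y_1=y_2=(0,\frac p{p-1})$. The fixed point corresponds to the lift $1\oplus\cyc^{-p}$.

\section{Breuil--Kisin modules}\label{bk}

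From now on $K=\Q_p$ and $p$ is odd. Let $K_\infty$ be obtained by adjoining a compatible system of $p$-power roots of $p$.

\subsection{Graded lattices}
Let $\varphi$ be the $\F$-linear endomorphism $u\mapsto u^p$ of $\F((u))$. An \emph{\'etale $\varphi$-module} is a finite dimensional $\F((u))$-vector space $D$ with a semilinear map $\varphi$ whose image spans $D$. These form a category equivalent to that of continuous $\F$-representations of $G_{K_\infty}$ \cite{Fon}. We use the covariant equivalence. Under it the rank one module with $\varphi(e)=tu^re$ and $t\in\F^\times$ corresponds to an unramified twist of $\omega^{-r}$, and for fixed $r$ the twist and the scalar $t$ determine each other. Every $\F[[u]]$-lattice in a rank one module has a generator of this form \cite[Lemma 6.2 and Proposition 6.7]{GLS14}.

\begin{definition}
Let $M\subset D$ be an $\F[[u]]$-lattice and $M^\varphi$ the $\F[[u]]$-span of $\varphi(M)$. There is a basis $(m_j)$ of $M$ such that $(u^{r_j}m_j)$ is a basis of $M^\varphi$ for some integers $r_j$. We put $\Weight(M)=(r_j)^+$.

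The decomposition $D=\bigoplus_{j\in\Z/p}u^j\varphi(D)$ is a grading of $D$ by $\Z/p$. We say $M$ is \emph{graded} if it contains the homogeneous components of each of its elements.
\end{definition}

\subsection{Reductions of crystalline representations}

\begin{theorem}[Gee--Liu--Savitt, Bhatt--Gee--Kisin]\label{input}
Let $\rho\colon G_{\Q_p}\to\GL_n(\mathcal{O})$ be crystalline of weight $\lambda$, and let $D$ be the \'etale $\varphi$-module of $\rho\otimes_{\mathcal{O}}\F$. Then $D$ contains a graded lattice $M$ with $\Weight(M)\uparrow\lambda$.
\end{theorem}
\begin{proof}
Take for $M$ the reduction of the Breuil--Kisin module of $\rho$ \cite{Kis}. The relation $\Weight(M)\uparrow\lambda$ is \cite[Proposition 1.3]{BGK}. That $M$ is graded is the $\mu_p$-equivariance of \cite[Proposition 1.4]{BGK}. The introduction of that paper takes $\mathcal{O}=\Z_p$ to simplify notation; for general coefficients see \cite[\S\S4--5]{BGK}.
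\end{proof}

\begin{remark}
If the entries of $\lambda$ lie in $[0,p]$ then the theorem follows from \cite[Theorem 4.22]{GLS14}. In the terminology of \cite{Bar} the lattice $M$ is then strongly divisible of weight $\lambda$. So it has a basis $(m_j)$ with $u^{\lambda_j}m_j\in\varphi(M)$, and such a basis is homogeneous. This case suffices for Theorem~\ref{hard}(2).
\end{remark}

\section{Representations attached to graphs}\label{graphs}

\subsection{The construction}
Let $\Gamma=(V,E)$ be a finite simple graph with $n_V$ vertices and $n_E$ edges, and put $n=n_V+n_E$. Fix an integer $h\ge1$ with $2h<p$, and assume $\F^\times$ has at least $n$ elements. Note that $h\le p-2$.

\begin{construction}\label{rhoGamma}
Choose pairwise distinct elements $\kappa_v,\kappa_e\in\F^\times$ for $v\in V$ and $e\in E$. Consider the Fontaine--Laffaille module with basis vectors $m_v$ of weight $0$ and $m_e$ of weight $h$, and with
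$$
\varphi_0(m_v)=\kappa_vm_v,\qquad\varphi_h(m_e)=\kappa_em_e+\sum_{v\in e}m_v.
$$
Let $\rhobar_\Gamma$ be the representation covariantly attached to it. The Fontaine--Laffaille functor is exact and fully faithful in weights $[0,p-2]$ \cite{FL}. So there is an extension
$$
0\to\bigoplus_{v\in V}\alpha_v\to\rhobar_\Gamma\to\bigoplus_{e\in E}\eta_e\omega^{-h}\to0
$$
in which the $\alpha_v$ and $\eta_e$ are $n$ distinct unramified characters. Its component
$$
\gamma_{ve}\in H^1(G_{\Q_p},\alpha_v\eta_e^{-1}\omega^h)
$$
is non-zero exactly when $v\in e$, since the corresponding rank two module splits exactly when $\varphi_h$ preserves the line spanned by $m_e$. The character $\alpha_v\eta_e^{-1}\omega^h$ is neither $1$ nor $\omega$.
\end{construction}

\begin{definition}
Let $C_V$ and $C_E$ be multisets of integers in $[0,h]$, of sizes $n_V$ and $n_E$. Put
$$
\lambda(C_V,C_E)=\{(p-1)c\mid c\in C_V\}\cup\{(p-1)c+h\mid c\in C_E\}.
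$$
A \emph{schedule of type} $(C_V,C_E)$ is a pair of enumerations $(c_v)_{v\in V}$ of $C_V$ and $(c_e)_{e\in E}$ of $C_E$ such that $c_v\le c_e$ whenever $v\in e$.
\end{definition}

\begin{proposition}\label{graphlift}
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has a schedule of type $(C_V,C_E)$.
\item $\rhobar_\Gamma$ has an ordinary crystalline lift of weight $\lambda(C_V,C_E)$.
\item $\rhobar_\Gamma$ has a crystalline lift of weight $\lambda(C_V,C_E)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof that (1) implies (2)]
Using Teichm\"uller lifts of the unramified characters, put
$$
\widetilde{\alpha}_v=\alpha_v\cyc^{-(p-1)c_v},\qquad\widetilde{\beta}_e=\eta_e\cyc^{-(p-1)c_e-h}.
$$
These are crystalline, and their weights make up $\lambda(C_V,C_E)$. If $v\in e$ then $\psi=\widetilde{\alpha}_v\widetilde{\beta}_e^{-1}$ is an unramified twist of a positive power of $\cyc$, and its reduction is neither $1$ nor $\omega$. Local duality gives $H^2(G_{\Q_p},\mathcal{O}(\psi))=0$, so $\gamma_{ve}$ lifts to $H^1(G_{\Q_p},\mathcal{O}(\psi))$. After inverting $p$ this group has dimension one by the Euler characteristic formula, and so does its subgroup $H^1_f$ of crystalline classes \cite[Corollary 3.8.4]{BK}. So the lifted class is crystalline.

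Take these lifts for $v\in e$, and zero for $v\notin e$. The resulting extension of $\bigoplus\widetilde{\beta}_e$ by $\bigoplus\widetilde{\alpha}_v$ is a crystalline lift of $\rhobar_\Gamma$. If $v\in e$ then $\widetilde{\alpha}_v$ has smaller weight than $\widetilde{\beta}_e$. So ordering the basis by weight shows that the lift is ordinary.
\end{proof}

Clearly (2) implies (3). The next two subsections show that (3) implies (1).

\subsection{The \'etale $\varphi$-module}
Let $A$ and $B$ be $\F$-vector spaces with bases $(a_v)_{v\in V}$ and $(b_e)_{e\in E}$, and put $U=A\oplus B$.

\begin{lemma}\label{normalform}
The \'etale $\varphi$-module of $\rhobar_\Gamma$ is $D=U((u))$ with
$$
\varphi(a+b)=g(a+u^hb),\qquad g(a+b)=sa+\xi b+tb\qquad(a\in A,\ b\in B).
$$
Here $s\in\GL(A)$ and $t\in\GL(B)$ are diagonal, each with distinct eigenvalues, and $\xi\colon B\to A$ has matrix entry $\xi_{ve}\ne0$ exactly when $v\in e$.
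\end{lemma}
\begin{proof}
The characters $\alpha_v$ and $\eta_e\omega^{-h}$ correspond to modules with $\varphi(a_v)=s_va_v$ and $\varphi(b_e)=t_eu^hb_e$, where the $s_v$ are distinct and so are the $t_e$. Since $\operatorname{Ext}^1$ is additive it suffices to treat one class $\gamma_{ve}$ with $v\in e$.

By the construction above, with $c_v=c_e=0$, the corresponding two dimensional representation has a crystalline lift of weight $(0,h)$. Theorem~\ref{input} gives a graded lattice $M'$ of weight $(0,h)$. Its rank one submodule and quotient have weights which are non-negative, have sum $h$, and are congruent modulo $p-1$ to $0$ and $h$ respectively. So these weights are $0$ and $h$, and $M'$ has a basis $a,b$ with
$$
\varphi(a)=s_va,\qquad\varphi(b)=t_eu^hb+xa,\qquad x=\sum_{j\ge0}x_ju^j.
$$
Both $a$ and $\varphi(b)$ have degree $0$. So for $0<j<h$ the component of $b=t_e^{-1}u^{-h}(\varphi(b)-xa)$ of degree $j-h$ is
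$$
-t_e^{-1}u^{j-h}(x_j+x_{j+p}u^p+\cdots)a.
$$
This lies in $M'$, and hence $x_j=0$.

Replacing $b$ by $b+za$ with $z\in\F[[u]]$ changes $x$ by $s_v\varphi(z)-t_eu^hz$. A constant $z$ removes $x_0$ and otherwise changes only $x_h$. As $h<p-1$, the map $z\mapsto s_v\varphi(z)-t_eu^hz$ sends $u\F[[u]]$ onto $u^{h+1}\F[[u]]$. So we can arrange that $x=\xi_{ve}u^h$ with $\xi_{ve}\in\F$.

Finally, for a character $\chi\ne\omega$ the restriction $H^1(G_{\Q_p},\chi)\to H^1(G_{K_\infty},\chi)$ is injective \cite[Lemma 5.4.2]{GLS15}. Therefore $\xi_{ve}\ne0$.
\end{proof}

Put $M_0=U[[u]]$. Then $u^hM_0\subset M_0^\varphi\subset M_0$.

\begin{lemma}\label{lattices}
Let $M\subset D$ be a graded lattice whose weights lie in $[0,ph]$. Then there are filtrations $S_0\subset\dots\subset S_h=A$ and $T_0\subset\dots\subset T_h=B$ such that
$$
M=\sum_{c=0}^hu^c\,\Sigma_c[[u]],\qquad\Sigma_c=S_c\oplus gT_c.
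$$
\end{lemma}
\begin{proof}
The hypothesis on the weights says that $u^{ph}M\subset M^\varphi\subset M$. We first show that $u^hM_0\subset M\subset M_0$.

Suppose the largest pole order of an element of $M$ is $k\ge1$. Applying $\varphi$ to such an element gives an element of $M$ with pole order at least $pk-h>k$, which is absurd. So $M\subset M_0$.

Next let $k$ be least with $u^kM_0\subset M$. Then $pk$ is least with $u^{pk}M_0^\varphi\subset M^\varphi$. On the other hand
$$
u^{ph+k}M_0^\varphi\subset u^{ph+k}M_0\subset u^{ph}M\subset M^\varphi.
$$
So $pk\le ph+k$, which gives $k\le h+h/(p-1)<h+1$.

The space $\varphi(D)$ is the $\F((u^p))$-span of $A$ and $u^hgB$. Thus $M_0/u^hM_0$ is the direct sum, over $0\le c<h$, of the spaces $u^cA$ in degree $c$ and $u^cgB$ in degree $c-h$. These $2h$ degrees are distinct modulo $p$. As $M$ is graded, $M/u^hM_0$ is a direct sum of subspaces $u^cS_c$ and $u^cgT_c$. The $S_c$ and $T_c$ increase with $c$ because $uM\subset M$.
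\end{proof}

\subsection{Finishing the proof of Proposition~\ref{graphlift}}

\begin{proof}[Proof that (3) implies (1)]
Write $\lambda=\lambda(C_V,C_E)$. Its entries lie in $[0,ph]$. After enlarging $\F$, Theorem~\ref{input} gives a graded lattice $M\subset D$ with $r=\Weight(M)\uparrow\lambda$. By Lemma~\ref{uparrow} and Remark~\ref{step} the entries of $r$ lie in $[0,ph]$, the multisets $r$ and $\lambda$ agree modulo $p$, and
\begin{equation}\label{squares}
\sum_kr_k^2\le\sum_k\lambda_k^2.
\end{equation}
Let $S_c$, $T_c$ and $\Sigma_c$ be as in Lemma~\ref{lattices}.

\emph{Step 1: the weights of $M$.} Let $\Delta$ be the $\F((u))$-linear automorphism of $D$ which is $1$ on $A$ and $u^h$ on $B$. Define a second increasing filtration of $U$ by
$$
\mathcal{F}_j=\begin{cases}T_{j+h}&\text{if }-h\le j<0,\\ s^{-1}S_j\oplus B&\text{if }0\le j\le h.\end{cases}
$$
Since $g^{-1}\Sigma_c=s^{-1}S_c\oplus T_c$ we have
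$$
M=g\Delta\Big(\sum_ju^j\mathcal{F}_j[[u]]\Big),\qquad M^\varphi=g\Delta\Big(\sum_cu^{pc}\,\Sigma_c[[u]]\Big).
$$
Choose a basis of $U$ adapted to both filtrations. Suppose its $k$-th vector first appears in $\Sigma_{x_k}$ and in $\mathcal{F}_{y_k}$. Then $r$ is the multiset of the integers $px_k-y_k$.

We compare the pairs $(x_k,y_k)$ with the $n$ pairs $(x_k^*,y_k^*)$ given by
$$
(c,c)\quad\text{for }c\in C_V,\qquad(c,c-h)\quad\text{for }c\in C_E.
$$
For these the multiset of the $px_k^*-y_k^*$ is $\lambda$.

\emph{Step 2: the jumps.} Since $r$ and $\lambda$ agree modulo $p$, so do the multisets $\{y_k\}$ and $\{y_k^*\}$. Both lie in $[-h,h]$ and $2h<p$, so they are equal. Comparing positive entries shows that $\dim S_c/S_{c-1}$ is the multiplicity of $c$ in $C_V$ for $0<c\le h$. Comparing negative entries shows that $\dim T_c/T_{c-1}$ is the multiplicity of $c$ in $C_E$ for $0\le c<h$. Here $S_{-1}=T_{-1}=0$. As $\dim A=n_V$ and $\dim B=n_E$, the remaining multiplicities agree too. So the jumps of $S$ are $C_V$ and those of $T$ are $C_E$. It follows that $\{x_k\}=\{x_k^*\}$.

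\emph{Step 3: the relative position.} For $0\le i<h$ and $-h\le j<h$ put
$$
d(i,j)=\#\{k\mid x_k\le i,\ y_k\le j\}=\dim(\Sigma_i\cap\mathcal{F}_j),
$$
and define $d^*(i,j)$ by the same count for the starred pairs. Summing over this range gives $\sum_{i,j}d(i,j)=\sum_k(h-x_k)(h-y_k)$, and likewise for $d^*$. By Step~2,
\begin{equation}\label{difference}
\sum_kr_k^2-\sum_k\lambda_k^2=2p\sum_k(x_k^*y_k^*-x_ky_k)=2p\sum_{i,j}\big(d^*(i,j)-d(i,j)\big).
\end{equation}
Explicitly,
$$
d^*(i,j)=\begin{cases}\min(\dim T_i,\dim T_{j+h})&\text{if }j<0,\\ \dim T_i+\min(\dim S_i,\dim S_j)&\text{if }j\ge0.\end{cases}
$$
The space $\Sigma_i$ meets $A$ in $S_i$, and its projection to $B$ is $tT_i$. So if $j<0$ then $\Sigma_i\cap\mathcal{F}_j\subset tT_i\cap T_{j+h}$. If $j\ge0$ then $\Sigma_i\cap\mathcal{F}_j$ meets $A$ in $S_i\cap s^{-1}S_j$ and projects into $tT_i$. In both cases $d(i,j)\le d^*(i,j)$. Now \eqref{squares} and \eqref{difference} force $d=d^*$.

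\emph{Step 4: the schedule.} Fix $0\le i<h$. The equality $d(i,i)=d^*(i,i)$ says that $\Sigma_i\subset s^{-1}S_i\oplus B$, and so $sS_i=S_i$. The equality $d(i,i-h)=d^*(i,i-h)$ says that $T_i\subset\Sigma_i$. Projecting to $B$ gives $tT_i=T_i$. For $b\in T_i$ we then have
$$
\xi b=gb-tb\in\Sigma_i\cap A=S_i.
$$
These conclusions hold trivially for $i=h$.

Since $s$ and $t$ each have distinct eigenvalues, every $S_i$ is spanned by some of the $a_v$, and every $T_i$ by some of the $b_e$. Let $c_v$ be the least $i$ with $a_v\in S_i$, and $c_e$ the least $i$ with $b_e\in T_i$. By Step~2 these enumerate $C_V$ and $C_E$. If $v\in e$ then $a_v$ occurs with non-zero coefficient in $\xi b_e\in S_{c_e}$, and so $c_v\le c_e$.
\end{proof}

\section{Cliques}

\subsection{Proof of main theorem}
Deciding whether a graph $\Gamma$ has a clique on $k$ vertices is NP-complete \cite{Karp}. Put $l=\binom k2$. We may assume $3\le k\le n_V$. After adding $l$ disjoint edges on new vertices we may also assume $k<n_V$ and $l\le n_E$. A $k$-clique is the same thing as a set of $k$ vertices together with $l$ edges between them. We turn this into a scheduling problem by the device of Lenstra and Rinnooy Kan \cite{LRK}.

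\begin{proof}[Proof of Theorem~\ref{hard}]
For (1) put $h=n$, choose a prime $p$ with $2n<p<4n$, and take $\F=\F_p$. Let
\begin{align*}
C_V&=[0,\,k-1]\ \cup\ [k+l-1,\,n_V+l-2],\\
C_E&=[k-1,\,k+l-2]\ \cup\ [n_V+l-2,\,n-3],
\end{align*}
where the brackets denote intervals of integers. The two intervals in $C_V$ have $k$ and $n_V-k$ elements. Those in $C_E$ have $l$ and $n_E-l$ elements.

In increasing order, the entries of $\lambda(C_V,C_E)$ come from the first interval of $C_V$, the first of $C_E$, the second of $C_V$, and the second of $C_E$ if it is non-empty. Consecutive entries from the same interval differ by $p-1$. At the transitions they differ by $h$, $p-1-h$ and $h$. So $\lambda(C_V,C_E)$ is restricted.

In a schedule, the $l$ edges with $c_e\le k+l-2$ have their endpoints among the $k$ vertices with $c_v\le k-1$, so these vertices form a clique. Conversely, given a clique, assign the first intervals to its vertices and edges, and the second intervals to the remaining ones, in any order. This is a schedule.

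For (2) put $h=1$, and let $\F$ be the smallest field of characteristic $p$ with more than $n$ elements. Let $C_V$ consist of $k$ zeros and $n_V-k$ ones, and $C_E$ of $l$ zeros and $n_E-l$ ones. The entries of $\lambda(C_V,C_E)$ lie in $\{0,1,p-1,p\}$. Again a schedule exists if and only if $\Gamma$ has a $k$-clique.

In both cases $p$, $\F$, the module of Construction~\ref{rhoGamma} and $\lambda(C_V,C_E)$ can be computed in time polynomial in $n$. By Proposition~\ref{graphlift}, the representation $\rhobar_\Gamma$ has an ordinary crystalline lift of this weight if $\Gamma$ has a $k$-clique, and no crystalline lift of this weight otherwise.
\end{proof}

\begin{remark}
The second statement of Corollary~\ref{small} also fails without semisimplicity. Let $\Gamma$ be a triangle and $h=1$. Write $\lambda_m$ for the weight $\lambda(C_V,C_E)$ in which $C_V$ and $C_E$ each contain exactly $m$ zeros. All the $\lambda_m$ satisfy the determinant condition. By Proposition~\ref{graphlift}, the representation $\rhobar_\Gamma$ has crystalline lifts of weights $\lambda_0$ and $\lambda_3$, but none of weight $\lambda_1$. Yet $\rhobar_\Gamma^{\oplus3}$ has a lift of weight $\lambda_0\cup\lambda_0\cup\lambda_3$, which is three copies of $\lambda_1$.
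\end{remark}

\end{document}
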